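# A short proof that every finite premaniplex of rank at least 3 is a symmetry type graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lekše proved that every finite premaniplex of rank 3 or 4 is the symmetry type graph of a finite maniplex, using Bass–Serre theory, homology and a lifting theorem of Potočnik and Spiga. We give a short, self-contained proof based on one explicit labelling of the edges at a single vertex of a Cayley graph. The proof works in every rank $n\ge3$, and the maniplex it produces is the flag graph of an abstract polytope.

## 1. Introduction

Elements $q_0,\dots,q_{n-1}$ of a group satisfy the *string relations* if
$$q_c^2=1\ \text{ for all } c,\qquad q_cq_d=q_dq_c\ \text{ whenever } |c-d|\ge2 .$$
A *premaniplex* of rank $n$ is a set $X$ of *flags*, with permutations $q_0,\dots,q_{n-1}$ that satisfy the string relations and generate a transitive group. It is viewed as a graph by joining $x$ to $q_cx$ with an edge of colour $c$, which is a semiedge if $q_cx=x$. It is a *maniplex* if this graph is simple, that is, if $x,q_0x,\dots,q_{n-1}x$ are distinct for every $x$.

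A *covering* is a map between premaniplexes that commutes with each $q_c$. An *automorphism* is a bijective covering $X\to X$. The *symmetry type graph* of a maniplex $M$ is the premaniplex $\operatorname{STG}(M)=M/\operatorname{Aut}(M)$.

A covering $\pi\colon M\to X$ is *regular* if the automorphisms of $M$ preserving every fibre act transitively on each fibre. An automorphism $\alpha$ of $M$ is a *lift* of $\gamma\in\operatorname{Aut}(X)$ if $\pi\alpha=\gamma\pi$.

### Previous results

The symmetry type graph problem asks whether a given premaniplex is the symmetry type graph of a maniplex, or even of a polytope [2, Problem 12].

- Pellicer [11] constructed chiral polytopes in every rank $n\ge3$.
- Pellicer, Potočnik and Toledo [12] solved the maniplex version for premaniplexes with two flags. Mochán [10] studied the polytopality of their examples.
- Piedade and Tranchida [13] realised every two-flag type of rank $n\ge 3$ by an infinite polytope. They record the finite case as open.
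- Lekše and Toledo showed that every (polytopal) map is the symmetry type graph of a (polytopal) map; see the introduction of [7].
- Lekše [7] proved that every finite premaniplex of rank 3 or 4 is the symmetry type graph of a finite maniplex. More precisely, [7] proves Theorem 1 below for $n\in\{3,4\}$.

To our knowledge, [7] contains the only previous proof of this last result. It first takes a preliminary cover and passes to a quotient of a Bass–Serre tree. It then proves that an action on first homology is faithful, applies the lifting theorem of Potočnik and Spiga [14], and excludes further automorphisms by a Sylow argument. As noted in [7], the required action on a tree does not exist for $n\ge5$. Polytopality is left there as a question.

### What is new

**Theorem 1.** *Let $X$ be a finite premaniplex of rank $n\ge3$, and let $G\le\operatorname{Aut}(X)$. There are a finite maniplex $M$ and a regular covering $M\to X$ such that every element of $G$ lifts, and $\operatorname{Aut}(M)$ consists exactly of these lifts. In particular, taking $G=1$, we have $\operatorname{STG}(M)\cong X$.*

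Our main contribution is an elementary proof of Theorem 1, given in full in Section 2. It uses none of the steps of [7] listed above. Beyond basic group theory, it needs only that the alternating groups of degree at least 5 are simple and are generated by the 3-cycles on consecutive points.

The statement is new for $n\ge5$. One further paragraph, in Section 3, gives a second new result.

**Theorem 2.** *The maniplex $M$ in Theorem 1 can be taken to be the flag graph of a finite abstract polytope.*

This solves both versions of the symmetry type graph problem for finite premaniplexes of rank at least 3.

### Outline and credits

Suppose that $E$ is generated by elements $e_0,\dots,e_{n-1}$ satisfying the string relations. For $P\le E$, the set $E/P$ of left cosets is a premaniplex under left multiplication. As for any coset space, its automorphisms are the maps
$$xP\mapsto xgP,\qquad g\in N_E(P). \tag{1}$$
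So, as in [7, 13], the task is to find a subgroup with a prescribed normaliser.

We write $X$ as a coset space of a convenient group $E$, which has a normal subgroup $R$ of finite index acting trivially on $X$ (Lemma 3). We then write down a simple quotient $R/K$ such that no element outside $R$ normalises $K$ (Lemma 4). For any $H$ between $R$ and $E$, the intersection of the $H$-conjugates of $K$ has normaliser exactly $H$ (Lemma 5).

The new ingredient is Lemma 4, which uses voltage assignments in the sense of [5]. The groups in Lemma 3 are modelled on known extensions of regular polytopes: Schulte's universal extension [9, §4D] and Danzer's $2^{\mathcal K}$ [3]; see also [1]. Lemma 5 uses the independence of distinct nonabelian simple quotients, an idea going back to Hall [6].

## 2. Proof of Theorem 1

Permutations act on the left. Fix a finite group $Q$ of even order. For a finite nonempty set $I$, put
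$$F=\langle\, t_i\ (i\in I)\mid t_i^2=1\,\rangle,\qquad R=\bigcap_{\theta\in\operatorname{Hom}(F,Q)}\ker\theta,\qquad V=F/R,$$
and write $\bar f$ for the image of $f\in F$ in $V$. This standard construction has three immediate properties.

**(a)** $V$ is finite, because $\operatorname{Hom}(F,Q)$ and $Q$ are finite.

**(b)** The $\bar t_i$ are distinct involutions, because $\theta$ may send any one generator to an involution and the others to $1$.

**(c)** Every endomorphism $\varepsilon$ of $F$ maps $R$ into $R$, because $\theta\varepsilon\in\operatorname{Hom}(F,Q)$ for every $\theta$. So $\varepsilon$ induces an endomorphism of $V$.

Given a permutation group $B\le\operatorname{Sym}(I)$, form
$$E=F\rtimes B,\qquad\text{where } b\,t_i\,b^{-1}=t_{b(i)} .$$
By (c) and (a), $R$ is normal in $E$ and $E/R=V\rtimes B$ is finite.

**Lemma 3.** *Let $n\ge1$, and let $q_0,\dots,q_{n-1}\in Q$ satisfy the string relations. One can choose $I$ and $B$, with $|I|\ge n$, and generators $e_0,\dots,e_{n-1}$ of $E$ satisfying the string relations, so that:*

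1. *$e_0$ is one of the $t_i$, and $B=\langle e_1,\dots,e_{n-1}\rangle$;*
2. *the images of $e_0,\dots,e_{n-1}$ in $E/R$ are distinct involutions;*
3. *$e_c\mapsto q_c$ extends to a homomorphism $E\to Q$ that is trivial on $R$.*

*Proof.* For $n=1$, take $|I|=1$ and $B=1$.

For $n>1$, apply the lemma inductively to $q_1,\dots,q_{n-1}$, and mark the resulting objects with primes. Put
$$B=E'/R'=V'\rtimes B',\qquad I=B/B' .$$
Let $e_1,\dots,e_{n-1}\in B$ be the images of the generators of $E'$. They are distinct involutions, $B'=\langle e_2,\dots,e_{n-1}\rangle$, and there is a homomorphism $\psi\colon B\to Q$ with $\psi(e_c)=q_c$. By (b), $|I|=|V'|>|I'|\ge n-1$.

The action of $B$ on $I$ is faithful. Indeed, if $b$ fixes every coset, then $b\in B'$, and for every $i\in I'$ we have $\bar t_iB'=b\bar t_iB'=\bar t_{b(i)}B'$. By (b), $b$ fixes every $i\in I'$, so $b=1$.

We may therefore regard $B$ as a subgroup of $\operatorname{Sym}(I)$ and form $E$. Let $o\in I$ be the coset $B'$, and put $e_0=t_o$. Since $B$ is transitive on $I$, the $e_c$ generate $E$. Since $B'$ fixes $o$, the element $e_0$ commutes with $e_2,\dots,e_{n-1}$. So the string relations and statement 1 hold, and statement 2 follows from $1\ne\bar t_o\in V$.

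Finally, the assignment $t_{b(o)}\mapsto\psi(b)\,q_0\,\psi(b)^{-1}$ is well defined, because $q_0$ commutes with $\psi(B')$. It respects the relations $t_i^2=1$ and $bt_ib^{-1}=t_{b(i)}$, so it extends $\psi$ to $E$. The extension is trivial on $R$ by the definition of $R$. ∎

**Lemma 4.** *If $|I|\ge3$, there is a homomorphism $\varphi$ from $R$ onto a finite nonabelian simple group $S$ whose kernel $K$ satisfies $N_E(K)=R$.*

*Proof.* Let $m=|I|$, and rename the points so that
$$I=\{0,1,\dots,m-2,\ m\}.$$
Only the identity permutation of $I$ preserves all distances $|i-j|$. Indeed, such a permutation preserves $\{0,m\}$, and it cannot swap $0$ and $m$, since $1\in I$ and $m-1\notin I$. So it fixes $0$, and hence every point.

Let $S$ be the alternating group on $\{0,1,\dots,2m\}$. For $i\in I$, let $s_i$ be the cycle $(0\ 1\ \cdots\ 2i)$, so that $s_0=1$. For $i<j$ we have $s_i^{-1}s_j=(2i\ \ 2i{+}1\ \cdots\ 2j)$. Hence
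$$s_i^{-1}s_j\ \text{ has order }\ 2|i-j|+1\qquad(i,j\in I). \tag{2}$$
The elements $s_1$ and $s_m$ generate $S$, since conjugating $s_1$ by powers of $s_m$ gives all 3-cycles on consecutive points.

*The homomorphism.* Consider the Cayley graph of $V$, with edges $\{v,v\bar t_i\}$. It is simple by (b). Label the directed edge $\bar t_i\to1$ with $s_i$ and its reverse with $s_i^{-1}$. Label all directed edges not incident with the vertex $1$ with the identity.

For $v\in V$ and a word $w$ in the $t_i$, let $\zeta(v,w)$ be the product, from left to right, of the labels along the walk that starts at $v$ and follows $w$. Cancelling a subword $t_it_i$ does not change this product, so $\zeta(v,w)$ is defined for $w\in F$. Clearly $\zeta(v,ww')=\zeta(v,w)\,\zeta(v\bar w,w')$. Therefore $\varphi(w)=\zeta(1,w)$ defines a homomorphism $R\to S$, and
$$\varphi(fwf^{-1})=\zeta(1,f)\,\zeta(\bar f,w)\,\zeta(1,f)^{-1}\qquad(f\in F,\ w\in R). \tag{3}$$

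For $i\ne j$, the group $D_{ij}=\langle\bar t_i,\bar t_j\rangle$ is dihedral of order $2k$, where $k\ge2$ is independent of $i$ and $j$ by (c). Put $w_{ij}=(t_it_j)^k\in R$. The walk from $v$ following $w_{ij}$ goes once around a cycle with vertex set $vD_{ij}$. This cycle contains the vertex $1$ only if $v\in D_{ij}$. Thus
$$\zeta(1,w_{ij})=s_i^{-1}s_j,\qquad\qquad \zeta(v,w_{ij})=1\ \text{ if } v\notin D_{ij}. \tag{4}$$
In particular $\varphi(w_{0j})=s_j$ for $j\ne0$, so $\varphi$ is onto.

*The normaliser.* Certainly $R$ normalises $K=\ker\varphi$. Conversely, suppose that $g=fb$ normalises $K$, where $f\in F$ and $b\in B$. Conjugation by $g$ induces an automorphism of $R/K$, so $\varphi(gw_{ij}g^{-1})$ and $\varphi(w_{ij})$ have the same order. Since $gw_{ij}g^{-1}=f\,w_{b(i)b(j)}\,f^{-1}$, equations (2)–(4) show that
$$\zeta(\bar f,\,w_{b(i)b(j)})\ \text{ has order }\ 2|i-j|+1>1\qquad(i\ne j). \tag{5}$$
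By (4), $\bar f$ therefore lies in every $D_{ij}$.

For $l\in I$, let $\varepsilon_l$ be the endomorphism of $V$ that kills $\bar t_l$ and fixes the other generators; it exists by (c). As $|I|\ge3$, the element $\bar f$ lies in some $D_{ij}$ with $i,j\ne l$, so $\varepsilon_l$ fixes $\bar f$. The composite of all the $\varepsilon_l$ kills $V$. Hence $\bar f=1$.

Now (2), (4) and (5) give $|b(i)-b(j)|=|i-j|$ for all $i,j$. So $b=1$, and $g=f\in R$. ∎

**Lemma 5.** *Let $K$ be as in Lemma 4, and let $R\le H\le E$. Then $P=\bigcap_{h\in H}hKh^{-1}$ has finite index in $E$, and $N_E(P)=H$.*

*Proof.* The subgroup $K$ has finite index in $E$. So it has finitely many conjugates, all normal in $R$ and of the same index. Hence $P$ has finite index. Clearly $H$ normalises $P$.

If normal subgroups $A,A'$ of $R$ are not contained in $K$, then neither is $A\cap A'$. Indeed, $\varphi(A)=\varphi(A')=S$ by simplicity, so
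$$\varphi(A\cap A')\supseteq\varphi([A,A'])=[S,S]=S .$$

Now let $g$ normalise $P$. Then $\bigcap_{h\in H}g^{-1}hKh^{-1}g=P\le K$. By the previous paragraph, some $g^{-1}hKh^{-1}g$ is contained in $K$, and so equals $K$. Thus $g^{-1}h\in N_E(K)=R\le H$, and $g\in H$. ∎

**Proof of Theorem 1.** Take $Q=\operatorname{Sym}(X)\times C_2$; the second factor only ensures that $|Q|$ is even. Apply Lemma 3 to the permutations $q_0,\dots,q_{n-1}$ of $X$. Then $E$ acts transitively on $X$, with $e_c$ acting as $q_c$ and $R$ acting trivially. So $X\cong E/L$ for a subgroup $L\ge R$. By (1), there is a subgroup $H$ with $L\le H\le N_E(L)$ such that $G$ consists of the maps $xL\mapsto xhL$, $h\in H$.

Since $|I|\ge n\ge3$, Lemmas 4 and 5 give a subgroup $P\le R$ of finite index with $N_E(P)=H$. Let $M=E/P$. By statement 2 of Lemma 3, $E/R$ is a maniplex. Hence so is its finite cover $M$.

Consider the covering $M\to X$ given by $xP\mapsto xL$. By (1), the automorphisms of $M$ are exactly the maps $xP\mapsto xhP$ with $h\in H$. Such a map is a lift of $xL\mapsto xhL$. So every element of $G$ lifts, and every automorphism of $M$ is a lift of an element of $G$. The maps with $h\in L$ preserve each fibre and act transitively on it, so the covering is regular.

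If $G=1$, then $H=L$ and the orbits of $\operatorname{Aut}(M)$ are the fibres. Thus $\operatorname{STG}(M)\cong X$. ∎

## 3. Polytopality

This section is not needed for Theorem 1. We use the following criterion of Garza-Vargas and Hubard [4]; see also [8].

> A maniplex of rank $n$ is the flag graph of an abstract polytope if and only if it has the *weak path intersection property*: for all colours $c,d$, any two flags joined both by a walk with colours $\ge c$ and by a walk with colours $\le d$ are joined by a walk with colours in the interval $[c,d]$. For $c>d$, this means that the two flags are equal.

The argument is a version of the quotient criterion for regular polytopes [9, §2E].

**Proof of Theorem 2.** Let $E$ be the group constructed in Lemma 3. We show by induction on $n$ that $E/P$ has the weak path intersection property for every $P\le R$. This is trivial for $n=1$.

Let $n>1$, and write $E_{[c,d]}=\langle e_a: c\le a\le d\rangle$. The induction hypothesis applies to $B=E'/R'$, and gives
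$$E_{[1,d]}\cap E_{[c,n-1]}=E_{[c,d]}\qquad\text{for } c\ge1, \tag{6}$$
where both sides are trivial if $d=0$. Suppose that $uxP=vxP$, with $u\in E_{[0,d]}$ and $v\in E_{[c,n-1]}$. If $c=0$, then $u$ gives the required walk. If $c\ge1$, then $v\in B$ and $v^{-1}u\in xPx^{-1}\le F$. The projection $\rho\colon E\to B$ with kernel $F$ kills $e_0$ and fixes the other generators. Hence $v=\rho(u)\in E_{[1,d]}$. By (6), $v\in E_{[c,d]}$, so $v$ gives the required walk. ∎

Applied to premaniplexes with two flags, Theorem 2 gives finite two-orbit polytopes of every type in every rank $n\ge3$. This answers the question left open in [13].

Neither hypothesis on $X$ can be dropped. Every maniplex of rank at most 2 is flag-transitive, so its symmetry type graph has one flag. For $n\ge3$, the Cayley graph of the group presented by the string relations is an infinite flag-transitive maniplex with no proper covers, so it is not a symmetry type graph.
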